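\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Square-Root Law for Cubature on Wiener Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a $d$-dimensional Brownian motion. A cubature formula of degree $m$ is a finitely supported probability measure on paths whose expected signature agrees with that of $(t,B_t)$ up to degree $m$. When the paths are piecewise linear, each segment costs one ODE solve. We prove that the least possible number $K(d,m)$ of segments satisfies
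\[
\tfrac{1}{84}\sqrt d\;\le\;K(d,m)\;\le\;C_m\sqrt d\qquad\text{for every }m\ge10,
\]
and that it is bounded in $d$ if and only if $m\le5$. Hayakawa, Oberhauser and Lyons conjectured that cubature formulae can be found by random sampling with both the number of segments and the number of samples per moment condition independent of $d$. We show that the first assertion is false and the second is true. The upper bound rests on a dimension-free criterion, expressed through a signature kernel, for an approximate cubature measure to carry an exact one. We also show that curved paths cannot improve the exponent $1/2$ in the limit of high degree, and that dimension-free formulae do not exist in high degree even when the time coordinate is dropped.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Expected signatures, signature kernels, cubature on Wiener space, order barriers, hypercontractivity, Gaussian processes

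\section{Introduction}

The expected signature plays the part of the moment sequence for a random path, and under growth conditions it determines the law of the signature \cite{CL}. Cass, Lyons and Xu \cite{CLX} use weighted signature kernels to measure the distance between the expected signature of a discrete measure on paths and that of Wiener measure. They study the closest probability measure on a given collection of paths, and they raise the harder problem of choosing the paths as well. For a truncated kernel the distance can be brought to zero, and the minimisers are the cubature formulae of Lyons and Victoir \cite{LV}. With time included as the coordinate $0$, a formula of degree $m$ consists of paths $\gamma_j$ and weights $\lambda_j>0$ such that
\begin{equation}\label{eq-cub}
\sum_j\lambda_jS(\gamma_j)=\exp\Big(e_0+\frac12\sum_{i=1}^de_i^2\Big)\quad\text{up to degree }m.
\end{equation}
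Driving a stochastic differential equation by the paths of a formula of degree $2p+1$ gives an approximation of weak order $p$, see \cite{Kus,LV}. In this paper we ask how complicated the paths in \eqref{eq-cub} have to be.

In practice one wants piecewise linear paths. A segment with increment $(\tau,\Delta)$ calls for the flow of the single vector field $\tau V_0+\sum_i\Delta^iV_i$, where the $V_i$ are the coefficients of the equation, and no Lie brackets have to be computed. Let $K(d,m)$ be the least number of segments per path with which \eqref{eq-cub} can be solved. In degree five, two segments suffice in every dimension, by a construction of Ninomiya and Ninomiya \cite{NN}. Explicit formulae of higher degree, such as those in \cite{GL,FHLL}, are given by Lie polynomials, and Chow's theorem is needed to turn them into paths. Hayakawa and Tanaka \cite{HT} proved that $K(d,m)$ is always finite, and found formulae by reweighting random piecewise linear paths. The recent algorithm of \cite{KCF} also reweights piecewise linear paths; it reaches degree $19$ for low-dimensional noise, with the number of segments found by experiment.

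Hayakawa, Oberhauser and Lyons \cite{HOL} analysed the sampling approach by means of hypercontractivity. Their estimates concern samples of Brownian motion itself, which cannot serve as cubature paths. For piecewise linear samples they conjectured \cite[Section 4.2]{HOL} that two quantities can be taken independent of $d$: the number of time steps, and the number of samples divided by the number $D$ of moment conditions. Our main result, Theorem \ref{thm-main}, decides both parts. The number of steps cannot be bounded, and its exact order is given by
\begin{equation}\label{eq-main}
\tfrac1{84}\sqrt d\le K(d,m)\le C_m\sqrt d\qquad\text{for all }m\ge10\text{ and }d\ge1.
\end{equation}
On the other hand $2^{11}9^mD$ samples from a suitable Gaussian law, on paths with at most $C_m\sqrt d$ segments, carry an exact formula with probability at least one half. We also prove that $K(d,m)\ge d^{1/4}/25$ as soon as $m\ge6$. Weak order two is therefore the highest that cubature can deliver with a number of flows independent of the dimension. From order five onwards, raising the order changes the number of flows by no more than a constant factor.

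A barrier at weak order two is known for splitting methods which treat the parts of the equation separately \cite{AS}. It is inherited from the deterministic theory and does not concern the dimension. The obstruction here is of another kind, since in any fixed dimension every order can be reached. It comes from the two statistics
\[
\rho_t=\frac{|\gamma_t|^2}{d},\qquad Z_t=\frac1{d^2}\sum_{i,j=1}^d\int_{0<t_1<t_2<t_3<t_4<t}d\gamma^i_{t_1}d\gamma^j_{t_2}d\gamma^i_{t_3}d\gamma^j_{t_4}.
\]
For Brownian motion $\rho_t-t$ is of size $d^{-1/2}$ and $Z_t$ is of size $d^{-1}$. Since the weights are positive, the same must hold for most cubature paths. Along a straight segment, however, $Z''=(\rho')^2/8$. On a segment of duration $\tau$ the function $Z$ must therefore bend by an amount of order $\tau^2$, and this forces $\tau=O(d^{-1/2})$.

The upper bound takes more work. We first show that a measure on paths carries an exact formula once its distance to Wiener measure, for the truncated kernel of the It\^o signature, falls below a threshold that does not depend on $d$. This step adapts the hypercontractivity argument of \cite{HOL} to a sampling law which differs from the target. The usual interpolation of Brownian motion meets the threshold after $O(d)$ steps. To meet it after $O(\sqrt d)$ steps we construct one Gaussian polygon, the same in all dimensions, whose purely spatial iterated It\^o integrals have mean zero up to any prescribed level. We solve these equations first for indefinite covariance matrices, where a complex rescaling makes the problem linear. We then restore positivity by a fixed point argument.

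In the last section we examine two ways in which one might hope to avoid the lower bound.
\begin{enumerate}
\item \emph{Curved paths.} In degree $4q+4$, cubature paths of any shape must span subspaces of dimension at least $c_qd^{q/(2q+1)}$. Polynomial or trigonometric paths therefore need almost as many basis functions as polygons need segments.
\item \emph{Dropping the time coordinate,} as in the definition of cubature used in \cite{CLX}, or letting time run backwards. In degree $12$ the paths must still span subspaces of dimension at least $cd^{1/5}$.
\end{enumerate}
We do not determine the exact order in these two settings, nor that of $K(d,m)$ for $6\le m\le9$. The numerical constants in our lower bounds have not been optimised, and the proof does not give an explicit value of $C_m$.

\section{Background on Cubature and Signature Polynomials}

Let $V=\R^d$ with orthonormal basis $e_1,\dots,e_d$, and let $e_0$ be a further basis vector which represents time. We identify a word in the letters $0,\dots,d$ with the corresponding tensor. Its \emph{degree} is its length plus its number of zeros. We write $T_M$ for the tensor algebra over $\R e_0\oplus V$ modulo the words of degree greater than $M$. We give $T_M$ the inner product for which the words are orthonormal, and denote the norm by $|\cdot|$.

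All paths start at the origin. The signature $S(\gamma)$ of a continuous path of bounded variation is the series of its iterated integrals, and $S(B)$ is the Stratonovich signature of $(t,B_t)_{t\in[0,1]}$. Fawcett's formula (see \cite{LV}) states that
\[
\E S(B)=\exp(e_0+A),\qquad A:=\frac12\sum_{i=1}^de_i^2 .
\]

\begin{defn}
A \emph{polygon with $K$ segments} is a concatenation of $K$ straight segments in $\R e_0\oplus V$ whose increments $\tau_ae_0+\Delta_a$ satisfy $\Delta_a\in V$, $\tau_a\ge0$ and $\sum_a\tau_a=1$. Its signature is $\exp(\tau_1e_0+\Delta_1)\cdots\exp(\tau_Ke_0+\Delta_K)$.
\end{defn}

Segments may be trivial, and they may have duration zero as in the Ninomiya--Victoir scheme \cite{NV}.

\begin{defn}
A \emph{cubature measure of degree $m$} is a probability measure $\mu$ on continuous paths of bounded variation such that $S$ is $\mu$-integrable in $T_m$ and $\E_\mu S=\E S(B)$ in $T_m$. It is a \emph{cubature formula} if its support is finite. We let $K(d,m)$ be the least $K$ for which there is a cubature formula of degree $m$ on polygons with $K$ segments.
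\end{defn}

The durations of the segments may vary from path to path. By Tchakaloff's theorem \cite{BT}, any set which carries a cubature measure also carries a cubature formula with at most $D:=\dim T_m$ paths.

A \emph{signature polynomial of degree at most $m$} is a function $P=\langle p,S\rangle$ with $p\in T_m$. By the shuffle identity a product of signature polynomials is again one, and the degrees add. If $P_t$ is the value of $P$ on the path stopped at $t$, then $\int P_t\,d\gamma^i_t$ and $\int P_t\,dt$ are signature polynomials whose degrees are larger by one and by two respectively. These rules are the same for paths of bounded variation and for Brownian motion. If $B^n$ is the piecewise linear interpolation of $B$ on $n$ equal steps, then $\E S(B^n)=(1+(e_0+A)/n+O(n^{-2}))^n$ for fixed $d$, and so
\begin{equation}\label{eq-WZ}
\E P(B^n)\to\E P(B)\quad\text{as }n\to\infty .
\end{equation}

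\begin{defn}
Let $\iota$ be the algebra automorphism which sends $e_0$ to $e_0-A$ and fixes $e_1,\dots,e_d$. The \emph{It\^o signature} of a path is $I=\iota S$.
\end{defn}

The map $\iota$ preserves degrees, so that $I$ and $S$ give the same signature polynomials. For a polygon,
\begin{equation}\label{eq-Ipoly}
I=\prod_{a=1}^K\exp\big(\tau_a(e_0-A)+\Delta_a\big),
\end{equation}
where products are always ordered from left to right. For Brownian motion the equation of the signature has the It\^o form $dS=S((e_0+A)dt+dB)$. Hence $dI=I(e_0dt+dB)$, and the coordinates of $I(B)$ are the iterated It\^o integrals.

In particular, if $P$ has degree at most $m$ then $P(B)$ lies in the sum of the Wiener chaoses of order at most $m$. Writing $\|P\|_r=(\E|P(B)|^r)^{1/r}$, Gaussian hypercontractivity \cite[Chapter 5]{Jan} gives
\begin{equation}\label{eq-hyper}
\|P\|_r\le(r-1)^{m/2}\|P\|_2\qquad\text{for }r\ge2.
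\end{equation}

\section{Lower Bounds for the Number of Segments}

Let $\gamma_t\in V$ be the spatial position of a path at time $t$ and let $S_t$ be its signature up to that time. We set
\[
\rho_t=\frac{|\gamma_t|^2}d,\qquad Z_t=\frac1{d^2}\sum_{i,j=1}^d\langle ijij,S_t\rangle,
\]
and
\[
F_1=d\int_0^1(\rho_t-t)^2dt,\qquad F_2=d^2\int_0^1Z_t^2\,dt .
\]
Segments of duration zero make $\rho_t$ and $Z_t$ ambiguous at finitely many times, which does not affect the integrals. The functions $F_1$ and $F_2$ are signature polynomials of degrees $6$ and $10$, and they are non-negative on polygons.

\begin{lem}\label{lem-means}
In every dimension, $\E F_1(B)=2/3$ and $\E F_2(B)\le1/5$.
\end{lem}

\begin{proof}
The variable $\rho_t$ has mean $t$ and variance $2t^2/d$, which gives the first claim. If $i\ne j$ then no two adjacent letters of $ijij$ agree, so its Stratonovich and It\^o integrals coincide. These integrals are orthogonal and each has second moment $t^4/24$. A term with $i=j$ equals $(B^i_t)^4/24$, which has $L^2$ norm $\sqrt{105}\,t^2/24$. Therefore
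\[
(\E Z_t^2)^{1/2}\le\frac{t^2}{d}\Big(\frac1{\sqrt{24}}+\frac{\sqrt{105}}{24}\Big)\le\frac{t^2}d ,
\]
and the second claim follows.
\end{proof}

The next lemma is where straightness is used.

\begin{lem}\label{lem-convex}
Let $J$ be the time interval of a segment of duration $\tau>0$, and let $b$ be the value of $\rho'$ at its midpoint. Then $Z''=(\rho')^2/8$ on the interior of $J$, and
\[
\int_J(\rho_t-t)^2dt\ge\frac{(b-1)^2\tau^3}{12},\qquad
\int_J(\rho_t-t)^2dt\ge\frac{\tau^5}{184320},\qquad
\int_JZ_t^2\,dt\ge\frac{b^4\tau^5}{46080}.
\]
\end{lem}

\begin{proof}
Let $v\in V$ be the velocity on $J$. Since $v$ is constant,
\[
Z''_t=\frac1{d^2}\sum_{i,j}\langle ij,S_t\rangle v^iv^j=\frac{\langle\gamma_t,v\rangle^2}{2d^2}=\frac{(\rho'_t)^2}8 .
\]

Let $t_0$ be the midpoint of $J$ and write $\rho_{t_0+s}=c+bs+as^2$. Then $a,c\ge0$, and $b^2\le4ac$ by the Cauchy--Schwarz inequality. The functions $1$, $s$ and $s^2-\tau^2/12$ are orthogonal on $[-\tau/2,\tau/2]$, so
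\[
\int_J(\rho_t-t)^2dt=\Big(c+\frac{a\tau^2}{12}-t_0\Big)^2\tau+\frac{(b-1)^2\tau^3}{12}+\frac{a^2\tau^5}{180}.
\]
This gives the first inequality. If $c\ge2$ the first term is at least $\tau$, and if $b\le1/2$ the second is at least $\tau^3/48$. In the remaining case $a\ge1/32$, and the third term is at least $\tau^5/184320$. Since $\tau\le1$, the second inequality follows.

For the third, translate $J$ to $[0,\tau]$ and put $\psi(t)=t^2(\tau-t)^2$. Then $\int\psi=\tau^5/30$ and $\int(\psi'')^2=4\tau^5/5$. The function $\rho'$ is affine and $\psi$ is symmetric about the midpoint. Two integrations by parts and Jensen's inequality therefore give
\[
\int_JZ\psi''=\frac18\int_J(\rho')^2\psi\ge\frac{b^2\tau^5}{240}.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{thm}\label{thm-lower}
Let $\mu$ be a cubature measure of degree $m$ on polygons. The polygons with $K$ segments have $\mu$-mass less than $1/2$ in each of the following cases:
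\begin{enumerate}
\item $m\ge10$ and $K\le\sqrt d/84$;
\item $m\ge6$ and $K\le d^{1/4}/25$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), take a polygon with $K$ segments. Those of duration $\tau\ge1/(2K)$ have total duration at least $1/2$, and each of them has $x:=\tau\sqrt d\ge42$. We apply Lemma \ref{lem-convex}, using the first inequality if $b\le1/2$ and the third if $b>1/2$. Such a segment then contributes at least
\[
\tau\min\Big\{\frac{x^2}{48},\frac{x^4}{737280}\Big\}\ge4\tau
\]
to $F_1+F_2$. Hence $F_1+F_2\ge2$. Lemma \ref{lem-means} gives $\E_\mu(F_1+F_2)<1$, and Markov's inequality applies.

For (2), the second inequality of Lemma \ref{lem-convex} and the bound $\sum_a\tau_a^5\ge K^{-4}$ give $F_1\ge25^4/184320>2$, whereas $\E_\mu F_1=2/3$.
\end{proof}

\section{From Approximate to Exact Cubature}

For a probability measure $\mu$ on polygons whose signature is integrable in $T_M$, we define
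\[
\delta_M(\mu)=\big|\E_\mu I-\E I(B)\big|=\big|\E_\mu I-\exp(e_0)\big| ,
\]
the norm being taken in $T_M$. This is the maximum mean discrepancy between $\mu$ and Wiener measure for the truncated kernel $\langle I(\gamma),I(\sigma)\rangle$. It is the It\^o counterpart of the distances studied in \cite{CLX}. Its advantage for us is the following dimension-free comparison.

\begin{lem}\label{lem-L2}
There is a constant $\beta_M$, independent of $d$, with the following property. For every signature polynomial $P$ of degree at most $M$ there is $p\in T_M$ with $|p|\le\beta_M\|P\|_2$ such that $P=\langle p,I\rangle$ on all polygons and almost surely for Brownian motion. Consequently
\begin{equation}\label{eq-compare}
|\E_\mu P-\E P(B)|\le\beta_M\,\delta_M(\mu)\,\|P\|_2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\partial$ be the derivation of the untruncated algebra with $\partial e_0=1$ and $\partial e_i=0$ for $i\ge1$. The total time is $1$, so the shuffle identity with the letter $0$ reads $\partial S=S$. Since $\partial$ commutes with $\iota$, we also have $\partial I=I$.

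Suppose that the word $u$ does not end in $0$ and that $n\ge1$. The coefficient of $u0^{n-1}$ in $\partial I=I$ expresses $n\langle u0^n,I\rangle$ through words which end in exactly $n-1$ zeros and have no larger degree. By induction, $P=\langle p,I\rangle$ for some $p\in T_M$ which involves only words that do not end in $0$.

Such a word has the form $w=0^{n_1}i_1\cdots0^{n_k}i_k$ with $k\ge0$ and $i_1,\dots,i_k\ne0$. With $t_0=0$ we have
\[
\langle w,I(B)\rangle=\int_{0<t_1<\dots<t_k<1}\prod_{l=1}^k\frac{(t_l-t_{l-1})^{n_l}}{n_l!}\,dB^{i_1}_{t_1}\cdots dB^{i_k}_{t_k}.
\]
Integrals belonging to different sequences $(i_1,\dots,i_k)$ are orthogonal. For a fixed sequence the integrands are linearly independent functions on the simplex, and their Gram matrix depends only on $k$ and $M$. The It\^o isometry now gives $|p|\le\beta_M\|P\|_2$, and \eqref{eq-compare} follows from the Cauchy--Schwarz inequality.
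\end{proof}

We use the following theorem of Hayakawa, Lyons and Oberhauser \cite{HLO}. Let $X$ be a random vector in $\R^D$, and suppose that $X$ belongs to each closed half-space containing the point $\theta$ with probability at least $\alpha>0$. If $N\ge(3D+1)/\alpha$, then the convex hull of $N$ independent copies of $X$ contains $\theta$ with probability at least $1/2$. The idea of bounding $\alpha$ by hypercontractivity comes from \cite{HOL}.

\begin{thm}\label{thm-exact}
For every $m$ there is $\varepsilon_m>0$, independent of $d$, such that the following holds. If $\mu$ is a probability measure on polygons with $\delta_{4m}(\mu)\le\varepsilon_m$, then $2^{11}9^mD$ independent samples from $\mu$ carry a cubature formula of degree $m$ with probability at least $1/2$.
\end{thm}

\begin{proof}
We apply the theorem just quoted to $X=S$ and $\theta=\E S(B)$ in $T_m$. It suffices to prove that
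\begin{equation}\label{eq-depth}
\mu(P\le0)\ge2^{-9}9^{-m}
\end{equation}
for every signature polynomial $P$ of degree at most $m$ with $\E P(B)=0$. If $\|P\|_2=0$, then $P$ vanishes on all polygons by Lemma \ref{lem-L2}. We may therefore assume that $\|P\|_2=1$.

By \eqref{eq-hyper} we have $\E P(B)^4\le9^m$, and each of $\|P\|_2$, $\|P^2\|_2$ and $\|P^4\|_2$ is at most $7^{2m}$. Choose $\varepsilon_m$ so that $\beta_{4m}\varepsilon_m7^{2m}=3^{-m}/8$. Applying \eqref{eq-compare} to $P$, $P^2$ and $P^4$ gives
\[
|\E_\mu P|\le3^{-m}/8,\qquad\tfrac12\le\E_\mu P^2\le2,\qquad\E_\mu P^4\le2\cdot9^m .
\]
By H\"older's inequality,
\[
\E_\mu|P|\ge(\E_\mu P^2)^{3/2}(\E_\mu P^4)^{-1/2}\ge3^{-m}/4.
\]
The negative part of $P$ therefore has mean at least $3^{-m}/16$. By the Cauchy--Schwarz inequality this mean is at most $(2\mu(P<0))^{1/2}$, and \eqref{eq-depth} follows.
\end{proof}

\section{Unbiased Gaussian Polygons}

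In high dimension the largest contribution to $\delta_M$ comes from the words without the letter $0$, since they are the most numerous. In this section we construct a Gaussian polygon for which that contribution vanishes.

Let $Q$ be a symmetric matrix, real or complex, and let $G_r=\sum_{i=1}^dG_r^ie_i$, where the $G_r^i$ are commuting variables. We define a linear functional $\E_Q$ on polynomials in these variables by Wick's rule: its value on a monomial is the sum, over all pairings of the factors, of the products of the numbers $\E_Q[G_r^iG_s^j]=Q_{rs}\delta_{ij}$. We call $Q$ the \emph{covariance}. When $Q$ is real and positive semi-definite, $\E_Q$ is a Gaussian expectation. For every $Q$ the definition gives three rules:
\begin{itemize}
\item the linear combinations $\sum_rb_{ar}G_r$ obey Wick's rule with covariance $bQb^T$;
\item $\E_Q$ factorises over the blocks of a block diagonal $Q$;
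\item $\E_Q$ vanishes on monomials of odd degree, and is homogeneous of degree $k$ in $Q$ on monomials of degree $2k$.
\end{itemize}
For a real symmetric $K\times K$ matrix $C$ and $\tau\in\R^K$, we give $\Delta_1,\dots,\Delta_K$ the covariance $C$ and put
\[
g(C,\tau)=\E_C\prod_{a=1}^K\exp(\Delta_a-\tau_aA)\in T_M .
\]
By \eqref{eq-Ipoly}, for a Gaussian polygon this is the part of $\E I$ which does not involve $e_0$.

\begin{rem}\label{rem-dim}
The element $g(C,\tau)$ is invariant under permutations of $e_1,\dots,e_d$, and setting $e_d=0$ turns it into the corresponding element in dimension $d-1$. The coefficient of a word thus depends on which of its letters coincide, but not on $d$. The same holds for $\E I$, once the positions of the zeros are given.
\end{rem}

\begin{thm}\label{thm-unbiased}
For every $M$ there are an integer $K_0$ and a positive semi-definite $K_0\times K_0$ matrix $C$ such that, with $\tau=(1/K_0,\dots,1/K_0)$, we have $g(C,\tau)=1$ in $T_M$ for every $d$.
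\end{thm}

By Remark \ref{rem-dim} it is enough to treat $d=M$, and we fix this dimension for the rest of the section.

\subsection{Exchanging Time for Noise}

We cut each segment into $n$ pieces and add independent noise to the pieces. For $\sigma\in\R^K$, let
\[
C^{n,\sigma}_{(a,r),(b,s)}=\frac{C_{ab}}{n^2}+\frac{\sigma_a}{n}\delta_{ab}\delta_{rs},\qquad\tau^n_{(a,r)}=\frac{\tau_a}n ,
\]
where $1\le r,s\le n$ and the pairs are ordered lexicographically. The entries of $\sigma$ may have either sign.

\begin{lem}\label{lem-subdivide}
As $n\to\infty$ we have $g(C^{n,\sigma},\tau^n)\to g(C,\tau-\sigma)$, uniformly on bounded sets of $(C,\tau,\sigma)$. If all the $\sigma_a$ equal $\theta\ge0$ and $C+\theta\,\mathrm{Id}$ is positive semi-definite, then so is $C^{n,\sigma}$.
\end{lem}

\begin{proof}
Write the increment indexed by $(a,r)$ as $\Delta_a/n+\xi_{a,r}$. Here $\Delta$ has covariance $C$, and each $\xi_{a,r}$ forms a block of its own with variance $\sigma_a/n$. Applying Wick's rule to $\xi_{a,r}$ alone turns the corresponding factor into
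\[
1+\frac1n\big(\Delta_a-(\tau_a-\sigma_a)A\big)+\frac1{n^2}R_a .
\]
The remainder $R_a\in T_M$ has no constant term and is a polynomial in $\Delta_a$, $\tau_a$, $\sigma_a$ and $1/n$. The $n$th power of this element is a binomial sum with at most $M+1$ terms. As a polynomial in $\Delta_a,\tau_a,\sigma_a$, it converges coefficient by coefficient to $\exp(\Delta_a-(\tau_a-\sigma_a)A)$. Multiplying over $a$ and applying $\E_C$ gives the first claim.

For the second, $nC^{n,\sigma}=C\otimes\Pi+\theta\,\mathrm{Id}$, where $\Pi$ is the orthogonal projection of $\R^n$ onto the constant vectors.
\end{proof}

\subsection{Linearisation by Complex Rescaling}

As in \cite{LV}, we pass to symmetrised Poincar\'e--Birkhoff--Witt coordinates. Let $\mathfrak L$ be the space of Lie polynomials in $e_1,\dots,e_d$ of degree at most $M$. Let $\mathcal P$ be the symmetric algebra of $\mathfrak L$, with product $\odot$, graded by total degree in the letters and truncated above degree $M$. Symmetrisation is a graded linear isomorphism $\pi$ from $\mathcal P$ onto the span of the words in $T_M$ without the letter $0$, see \cite[Chapter 3]{Reu}. It satisfies $\pi(\exp_\odot L)=\exp L$ for $L\in\mathfrak L$.

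For $g$ in the range of $\pi$ with constant term $1$, we put $h(g)=\log_\odot\pi^{-1}(g)$. The map $h$ is continuous, and $h(g)=0$ only if $g=1$. Let
\[
\cV=\{h(g(C,0)):C\text{ is a real symmetric matrix of any size}\}\subset\mathcal P .
\]

For a real Lie polynomial $\ell(x_1,\dots,x_N)$ of degree at most $M$ and a symmetric $N\times N$ matrix $Q$, define
\[
H(\ell,Q)=h\big(\E_Q\exp\ell(G)\big)=\log_\odot\E_Q\exp_\odot\ell(G).
\]
Chow's theorem \cite[Theorem 7.28]{FV} provides a real matrix $b$, depending only on $\ell$, such that $\exp\ell=\prod_a\exp(\sum_rb_{ar}x_r)$ up to degree $M$. Hence
\begin{equation}\label{eq-chow}
H(\ell,Q)=h\big(g(bQb^T,0)\big).
\end{equation}
Conversely, by the Baker--Campbell--Hausdorff formula each $h(g(C,0))$ has the form $H(\ell,C)$. So $\cV$ is the set of all $H(\ell,Q)$ with $Q$ real.

The product $\odot$ is commutative. If $\ell$ and $\ell'$ involve disjoint sets of variables, it follows that
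\begin{equation}\label{eq-add}
H(\ell+\ell',Q\oplus Q')=H(\ell,Q)+H(\ell',Q').
\end{equation}
The component of degree $j$ of $\exp_\odot\ell(G)$ is homogeneous of degree $j$ in $G$. Thus $H(\ell,Q)$ has no components of odd degree, and if $H_k$ is its component of degree $2k$ then
\begin{equation}\label{eq-scale}
H(\ell,\zeta Q)=\sum_{k\ge1}\zeta^kH_k\qquad\text{for }\zeta\in\mathbb C.
\end{equation}

\begin{lem}\label{lem-linear}
The set $\cV$ is a linear subspace of $\mathcal P$ which is spanned by homogeneous elements of positive even degree. It contains $h(g(C,\tau))$ for all real $C$ and $\tau$.
\end{lem}

\begin{proof}
By \eqref{eq-add}, $\cV$ is closed under addition. For the first assertion it is therefore enough to show that $tH_k\in\cV$ whenever $H(\ell,Q)\in\cV$, $k\ge1$ and $t\in\R$.

For $\zeta=\alpha+i\beta$ consider
\[
\tilde\ell(x',x'')=\ell(x'+ix'')+\ell(x'-ix''),\qquad
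\tilde Q=\frac12\begin{pmatrix}\alpha Q&\beta Q\\ \beta Q&-\alpha Q\end{pmatrix}.
\]
Both are real. If $(G',G'')$ has covariance $\tilde Q$, then $(G'+iG'',G'-iG'')$ has covariance $\zeta Q\oplus\bar\zeta Q$. By \eqref{eq-add} and \eqref{eq-scale},
\[
\sum_{j\ge1}2\operatorname{Re}(\zeta^j)H_j=H(\tilde\ell,\tilde Q)\in\cV .
\]
We sum this over the $k$ roots of $\zeta^k=t/(2k)$. The terms with $j<k$ cancel, and we find that $tH_k+\sum_{j>k}t_jH_j\in\cV$ for some real numbers $t_j$. Since $H_j=0$ for $2j>M$, a downward induction on $k$ gives $tH_k\in\cV$.

As a subspace of a finite-dimensional space, $\cV$ is closed. Lemma \ref{lem-subdivide} shows that $g(C,\tau)=\lim_ng(C^{n,-\tau},0)$, and the last assertion follows.
\end{proof}

\subsection{Restoring Positivity}

We finish with a fixed point argument of the kind used for spherical designs in \cite{BV}.

\begin{proof}[Proof of Theorem \ref{thm-unbiased}]
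Choose a basis $v_1,\dots,v_R$ of $\cV$ in which $v_s$ is homogeneous of degree $2k_s$, and use it to identify $\cV$ with $\R^R$. Choose real pairs $(\ell_s^\pm,Q_s^\pm)$, in disjoint sets of variables, with $H(\ell_s^\pm,Q_s^\pm)=\pm v_s$. For $u\in\R^R$ let $u_s^\pm=\max(\pm u_s,0)$, and set
\[
\ell=\sum_{s,\pm}\ell_s^\pm,\qquad Q(u)=\bigoplus_{s,\pm}(u_s^\pm)^{1/k_s}Q_s^\pm .
\]
Then $H(\ell,Q(u))=u$ by \eqref{eq-add} and \eqref{eq-scale}. Since $\ell$ does not depend on $u$, formula \eqref{eq-chow} gives real symmetric matrices $C(u)$ of a fixed size $K$, depending continuously on $u$, such that
\[
h(g(C(u),0))=u .
\]

Take $\theta>0$ so large that $C(u)+\theta\,\mathrm{Id}$ is positive semi-definite for all $u$ in the closed unit ball. Let $\sigma=(\theta,\dots,\theta)$ and
\[
\Psi_n(u)=h\big(g(C(u)^{n,\sigma},\sigma^n)\big).
\]
The map $\Psi_n$ is continuous, and it takes values in $\cV$ by Lemma \ref{lem-linear}. By Lemma \ref{lem-subdivide}, $\Psi_n(u)\to u$ uniformly on the ball. For large $n$ the map $u\mapsto u-\Psi_n(u)$ therefore sends the ball into itself, and Brouwer's theorem gives a point $u$ with $\Psi_n(u)=0$.

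For this $u$ we have $g(C(u)^{n,\sigma},\sigma^n)=1$. The matrix is positive semi-definite by Lemma \ref{lem-subdivide}, and all $K_0:=Kn$ durations equal $\theta/n$. Finally we divide both the matrix and the durations by $K\theta$. This multiplies the component of $g$ of degree $2k$ by $(K\theta)^{-k}$, so the value remains $1$.
\end{proof}

\section{Optimal Cubature on Polygons}

Fix $m$, and let $\Gamma$ be the Gaussian polygon with the durations and covariance given by Theorem \ref{thm-unbiased} for $M=4m$. Let $\mu_n$ be the law of the concatenation of $n$ independent copies of $\Gamma$, each rescaled by $1/n$ in time and by $1/\sqrt n$ in space. This is a Gaussian measure on polygons with $nK_0$ segments of equal duration.

\begin{prop}\label{prop-rate}
There is a constant $C'_m$ such that $\delta_{4m}(\mu_n)\le C'_m\sqrt d/n$ for all $d$ and all $n\ge\sqrt d$.
\end{prop}

\begin{proof}
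In this proof the implied constants depend only on $m$. By Remark \ref{rem-dim} the coefficients of $\E I(\Gamma)$ are $O(1)$. The law of $\Gamma$ is invariant under a change of sign of any spatial coordinate. Hence a coefficient vanishes unless each non-zero letter occurs an even number of times. By Theorem \ref{thm-unbiased} it also vanishes if the word is non-empty and has no letter $0$.

A remaining word of degree $2k\ge2$ has at most $2k-2$ non-zero letters, and so at most $k-1$ distinct ones. There are $O(d^{k-1})$ such words. Therefore
\[
\E I(\Gamma)=1+e_0+\sum_{k=2}^{2m}g_k,\qquad|g_k|=O(d^{(k-1)/2}),
\]
where $g_k$ is homogeneous of degree $2k$. By independence and scaling,
\[
\E_{\mu_n}I=x^n,\qquad x=1+\frac{e_0}n+\sum_{k=2}^{2m}\frac{g_k}{n^k}.
\]

Let $|z|_*$ be the sum of the norms of the homogeneous components of $z$. This norm dominates $|\cdot|$. It is submultiplicative, because $|zz'|\le|z||z'|$ for homogeneous $z$ and $z'$. Put $y=\exp(e_0/n)$. For $n\ge\sqrt d$ we have $|x-y|_*=O(\sqrt d/n^2)$, and both $|x|_*$ and $|y|_*$ are $1+O(1/n)$. A telescoping sum now gives $|x^n-y^n|_*=O(\sqrt d/n)$.
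\end{proof}

We can now prove the main result.

\begin{thm}\label{thm-main}
For every $m$ there is a constant $C_m$ such that the following hold in every dimension $d$.
\begin{enumerate}
\item There is a Gaussian measure on polygons with at most $C_m\sqrt d$ segments of equal duration such that $2^{11}9^mD$ independent samples from it carry a cubature formula of degree $m$ with probability at least $1/2$.
\item If $m\ge10$, then $\sqrt d/84\le K(d,m)\le C_m\sqrt d$.
\item If $6\le m\le9$, then $d^{1/4}/25\le K(d,m)\le C_m\sqrt d$.
\item If $m\le5$, then $K(d,m)\le2$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), take $\mu_n$ with $n=\lceil\max(1,C'_m/\varepsilon_m)\sqrt d\,\rceil$, and combine Proposition \ref{prop-rate} with Theorem \ref{thm-exact}. This also gives the upper bounds in (2) and (3). The lower bounds follow from Theorem \ref{thm-lower}.

Item (4) is due to Ninomiya and Ninomiya \cite{NN}. They show that the Gaussian polygon with $\tau_1=\tau_2=1/2$, $C_{11}=C_{22}=3/4$ and $C_{12}=-1/4$ defines a cubature measure of degree $5$ in every dimension. Tchakaloff's theorem turns it into a formula.
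\end{proof}

\begin{rem}
If $\Gamma$ is replaced by a single standard Gaussian segment, then $\mu_n$ is the law of $B^n$. The proof of Proposition \ref{prop-rate} now gives $|g_k|=O(d^{k/2})$, and hence $\delta_{4m}(\mu_n)=O(d/n)$ for $n\ge d$. The sample size conjectured in \cite{HOL} is thus also sufficient for the ordinary interpolation of Brownian motion, provided that the number of steps is a large enough multiple of $d$.
\end{rem}

\section{Extensions and Examples}

We define the \emph{rank} of a path $\gamma$ in $V$ to be the dimension of the linear span of its values. This is also the dimension of the span of the coordinate functions $\gamma^1,\dots,\gamma^d$. The spatial part of a polygon with $K$ segments has rank at most $K$. So does any path $\sum_{a\le K}f_a(t)v_a$ with scalar functions $f_a$ and vectors $v_a\in V$.

On $L^2[0,1]$ we write $Uf(t)=\int_0^tf(u)\,du$, and we let $\Pi_n$ be the orthogonal projection onto the functions which are constant on each of $n$ equal steps.

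\subsection{Curved Paths}

\begin{thm}\label{thm-rank}
For every $q\ge1$ there is $c_q>0$ with the following property. Let $\mu$ be a cubature measure of degree $4q+4$ on paths $t\mapsto(t,\gamma_t)$, where $\gamma:[0,1]\to V$ is continuous and of bounded variation. If $1\le K\le c_qd^{q/(2q+1)}$, then the paths for which $\gamma$ has rank at most $K$ have $\mu$-mass at most $1/2$.
\end{thm}

\begin{proof}
By taking $c_q$ small we may assume that $d\ge q$. Choose disjoint sets $J_1,\dots,J_q$, each consisting of $r=\lfloor d/q\rfloor$ spatial coordinates. For bounded measurable $f$ put
\[
L_lf(t)=\frac1r\sum_{i\in J_l}\gamma^i_t\int_0^1f\,d\gamma^i-Uf(t),
\]
and let
\[
\kappa(s,t)=\big(L_q\cdots L_1\mathbf 1_{[s,1]}\big)(t),\qquad F=\int_0^1\!\!\int_0^1\kappa(s,t)^2\,ds\,dt .
\]
Each $L_l$ introduces either two integrations against $d\gamma$ or one against time. After expansion, $F$ is a linear combination of multiple integrals over regions defined by inequalities between the variables. Splitting these regions into simplices shows that $F$ is a signature polynomial of degree $4q+4$.

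We first bound its mean. Let $\gamma=B^n$ and let $f$ be deterministic. Then $L_lf(t)$ has mean $\langle(\Pi_n-1)\mathbf 1_{[0,t]},f\rangle$, which is at most $n^{-1/2}\|f\|_{L^2}$ in absolute value. Its variance is at most $2t\|f\|_{L^2}^2/r$. Hence
\[
\E\|L_lf\|_{L^2}^2\le\Big(\frac1n+\frac1r\Big)\|f\|_{L^2}^2 .
\]
The operators $L_1,\dots,L_q$ are independent, so this estimate can be iterated. By \eqref{eq-WZ} we obtain $\E_\mu F=\E F(B)\le r^{-q}$.

Now let $\gamma$ have rank at most $K$. The number $F$ is the squared Hilbert--Schmidt norm of $L_q\cdots L_1U$. Each $L_l+U$ has rank at most $K$, so $L_q\cdots L_1U$ differs from $(-1)^qU^{q+1}$ by an operator of rank at most $qK$.

Fix a smooth function $\psi\ne0$ with compact support in $(0,1)$, and let $N=2qK$. Let $W$ be the span of the $(q+1)$th derivatives of the functions $\psi(Nt-a)$ for $a=0,\dots,N-1$. These functions have disjoint supports. Hence $\|U^{q+1}f\|_{L^2}=c\,N^{-q-1}\|f\|_{L^2}$ for all $f\in W$, where $c>0$ depends only on $q$ and $\psi$. The operator of rank at most $qK$ vanishes on a subspace of $W$ of dimension $qK$, and so
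\[
F\ge qK\,c^2(2qK)^{-2q-2}.
\]
For small enough $c_q$ the right-hand side is at least $2r^{-q}$, and Markov's inequality completes the proof.
\end{proof}

\subsection{Paths without a Time Coordinate}

Without the letter $0$ we cannot integrate squares against time. We use instead a commutation relation which Brownian motion nearly satisfies. The classical trace argument against the Heisenberg relation shows that small matrices cannot do the same.

\begin{thm}\label{thm-notime}
There is an absolute constant $c>0$ with the following property. Let $\mu$ be a probability measure on continuous paths of bounded variation in $V$ whose expected signature agrees with that of Brownian motion on all words of length at most $12$ in the letters $1,\dots,d$. If $1\le K\le cd^{1/5}$, then the paths of rank at most $K$ have $\mu$-mass at most $1/2$.
\end{thm}

\begin{proof}
Parameterise the paths by $[0,1]$ and put $y=\gamma/\sqrt d$. Define the $d\times d$ matrices
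\[
X=\int_0^1dy_t\,y_t^T,\qquad Y=\int_0^1|y_t|^2\,dy_t\,y_t^T,\qquad\mathcal E=YX-XY-X^3,
\]
and let
\[
F=\tr(\mathcal E\mathcal E^T)+(\tr X^2)^2+(|y_1|^2-1)^2 .
\]
This is a non-negative signature polynomial of degree $12$ which does not involve the letter $0$. By Markov's inequality it suffices to show that $\E F(B)=O(1/d)$, and that $F\ge82^{-2}K^{-5}$ on paths of rank at most $K$.

The function $F$ is a fixed linear combination of terms $d^{-k}\sum_{i_1,\dots,i_k}(\cdots)$ with $k\le6$, whose summands are products of iterated integrals of $\gamma$. For $B$ or $B^n$, the mean of a summand depends only on which of the indices coincide. Hence $\E F(B)$ and $\E F(B^n)$ are polynomials in $1/d$ of degree at most $6$. By \eqref{eq-WZ} the latter converge to the former for each $d$, and therefore coefficient by coefficient.

We compute the constant term of $\E F(B^n)$ by letting $d\to\infty$. For a path with $n$ segments, $F$ is a polynomial, independent of $d$, in the inner products of the increments of $y$. For $B^n$ these inner products converge to $\delta_{ab}/n$ in every $L^p$ with $p<\infty$. The constant term is thus the value of $F$ on the path $y_t=\Pi_n\mathbf 1_{[0,t]}$ in the range of $\Pi_n$. For this path
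\[
|y_1|=1,\qquad X=\Pi_nU\Pi_n,\qquad Y=\Pi_n\Lambda_nU\Pi_n,
\]
where $\Lambda_n$ is multiplication by the function $t\mapsto|y_t|^2$.

As $n\to\infty$ this function converges uniformly to $t$. So $X\to U$ and $Y\to\Lambda U$ in Hilbert--Schmidt norm, where $\Lambda$ is multiplication by $t$. Since $\Lambda U-U\Lambda=U^2$ and $\tr U^2=0$, the value of $F$ tends to zero. The polynomial $\E F(B)$ therefore has no constant term, and it is $O(1/d)$.

Now let $\gamma$ lie in a subspace of dimension $K$. We regard $X$ and $Y$ as operators on that subspace, and put $\epsilon=\sqrt F$. The operator $X+X^T=y_1y_1^T$ is positive semi-definite. For $z\ge0$ the resolvent $R_z=(1+zX)^{-1}$ therefore exists, has norm at most $1$ and has non-negative trace. The function $f(z)=\tr(XR_z)$ satisfies
\[
f(0)=\frac{|y_1|^2}2\ge\frac{1-\epsilon}2,\qquad|f'(0)|=|\tr X^2|\le\epsilon,\qquad zf(z)=K-\tr R_z\le K .
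\]
Because $R_z$ commutes with $X$, the trace of $(YX-XY)R_z^3$ is zero. Hence
\[
|f''(z)|=2|\tr(X^3R_z^3)|=2|\tr(\mathcal ER_z^3)|\le2\epsilon\sqrt K .
\]
Taylor's formula at $z=4K$ gives
\[
\frac14\ge f(4K)\ge\frac12-\epsilon\Big(\frac12+4K+16K^{5/2}\Big),
\]
and so $\epsilon\ge82^{-1}K^{-5/2}$, as required.
\end{proof}

\subsection{Examples}

\begin{example}
Ninomiya and Ninomiya \cite{NN} look for real numbers $\tau_1,\dots,\tau_K$ with sum $1$ and a positive semi-definite matrix $C$ such that
\[
\E_C\prod_{a=1}^K\exp(\tau_ae_0+\Delta_a)=\exp(e_0+A)\quad\text{in }T_m .
\]
They solve this system for $(m,K)=(5,2)$, and remark that it has no solution for $(m,K)=(7,3)$. As in Remark \ref{rem-dim}, a solution in one dimension $d\ge m$ is a solution in all dimensions. Hence, for $d\ge m$ and any $K$, Theorem \ref{thm-lower} excludes solutions with all $\tau_a\ge0$ when $m\ge6$. Theorem \ref{thm-notime} excludes all solutions when $m\ge12$.
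\end{example}

\begin{example}
Positivity of the weights cannot be dispensed with in any of the lower bounds. In $T_m$ the element $\E S(B^n)$ is a polynomial in $1/n$ of degree less than $m$, with constant term $\E S(B)$. Extrapolation from $n=1,\dots,m$ therefore gives a signed measure with the moments of Wiener measure up to degree $m$, carried by polygons with $m$ segments in every dimension. This is the principle behind extrapolation schemes such as \cite{OTV}. The factor $\sqrt d$ in \eqref{eq-main} arises only when the approximation is required to be a probability measure.
\end{example}

\end{document}
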